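\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Ascr{\mathcal{A}}\def\Bscr{\mathcal{B}}\def\Cscr{\mathcal{C}}
\def\Dscr{\mathcal{D}}\def\Escr{\mathcal{E}}\def\Gscr{\mathcal{G}}
\def\Lscr{\mathcal{L}}\def\Mscr{\mathcal{M}}\def\Oscr{\mathcal{O}}
\def\Sscr{\mathcal{S}}\def\Vscr{\mathcal{V}}\def\Xscr{\mathcal{X}}
\def\Yscr{\mathcal{Y}}
\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}\def\bS{\mathbb{S}}
\def\mm{\mathfrak{m}}
\def\tA{\tilde{\Ascr}}\def\tB{\tilde{\Bscr}}\def\tE{\tilde{\Escr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qch}{Qch}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\tr}{tr}
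\DeclareMathOperator{\id}{id}\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\ch}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
\newtheorem{definitions}[lemmas]{Definition}
\newtheorem{examples}[lemmas]{Example}
\newtheorem{step}{Step}

\title{Deformations of non-commutative $\PP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the deformations of a non-commutative $\PP^1$-bundle over a complete
noetherian local ring. They correspond bijectively to the deformations of the two
base categories together with the defining bimodule. In particular every
non-commutative deformation of a ruled surface of any genus is a non-commutative
$\PP^1$-bundle over commutative curves, which extends a theorem of Van den Bergh on
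Hirzebruch surfaces. We also classify the deformations of projective bundles of
arbitrary rank.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Van den Bergh proved that all non-commutative deformations of a Hirzebruch surface
are non-commutative $\PP^1$-bundles over $\PP^1$ \cite[Thm.\ 1.3]{VdB}. In this paper
we remove the restriction on the base, we allow the space that is being deformed to be
non-commutative, and we turn the statement into a classification.

We first recall the construction. Let $X,Y$ be smooth equidimensional schemes of the
same dimension over a field $k$. A sheaf-bimodule is a coherent sheaf $\Escr$ on
$X\times Y$ with support finite over both factors. Assume that $\Escr$ is locally free
of rank two, meaning that both of its direct images are. Then
$-\otimes\Escr:\coh(X)\to\coh(Y)$ is exact and has iterated right adjoints
$-\otimes\Escr^{*n}$. The non-commutative symmetric algebra $\bS(\Escr)$ has generators
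$\Escr^{*n}$, and its relations are the images of the units
$\Oscr\to\Escr^{*n}\otimes\Escr^{*(n+1)}$. We identify the non-commutative
$\PP^1$-bundle $\PP(\Escr)$ with its category of noetherian objects $\qgr(\bS(\Escr))$.
A vector bundle $\Vscr$ of rank two, placed on the diagonal of $X\times X$, gives the
category of coherent sheaves on the usual $\PP(\Vscr)$.

Let $R$ be a complete noetherian local ring with residue field $k$. Deformations are
taken over $R$, in the sense of \cite{VdB,VdBdef} (see \S\ref{secgen}). A
\emph{deformation of $(X,Y,\Escr)$} consists of deformations $\Xscr$, $\Yscr$ of
$\coh(X)$, $\coh(Y)$ and an exact $R$-linear functor $\tE:\Xscr\to\Yscr$ extending
$-\otimes\Escr$. The functor $\tE$ turns out to have iterated right adjoints, so we can
form $\bS(\tE)$ by the same recipe. Our main result is the following.

\begin{theorem}\label{mainA}
The algebra $\bS(\tE)$ is noetherian, and
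\[
(\Xscr,\Yscr,\tE)\longmapsto \PP(\tE)=\qgr(\bS(\tE))
\]
is a bijection between the equivalence classes of deformations of $(X,Y,\Escr)$ and
those of $\PP(\Escr)$. The same holds if $X=Y$ is any noetherian $k$-scheme and $\Escr$
is a vector bundle of rank two on $X$.
\end{theorem}

There is no properness assumption here, and no assumption on the characteristic of $k$
or $R$. In general $\Xscr$ and $\Yscr$ do not come from schemes. They do when $X$ and
$Y$ are projective and satisfy the condition
\begin{equation}\label{star}
H^2(X,\Oscr_X)=0,\qquad H^0(X,\textstyle\bigwedge^2T_X)=0,
\end{equation}
which holds for all curves.

\begin{theorem}\label{mainB}
Assume that $X$ and $Y$ are smooth and projective and satisfy \eqref{star}.
\begin{enumerate}
\item Every deformation of $\PP(\Escr)$ is equivalent to $\PP(\Escr_R)$, where $X_R,Y_R$
are smooth projective $R$-schemes lifting $X,Y$ and $\Escr_R$ is a locally free
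sheaf-bimodule on $X_R\times_RY_R$ lifting $\Escr$. The triple $(X_R,Y_R,\Escr_R)$ is
unique up to isomorphism and tensoring $\Escr_R$ with line bundles on $X_R$ and $Y_R$
which are trivial on the closed fibers.
\item If $X=Y$, $\Escr=\Vscr$ is a vector bundle and $\ch k\neq2$, then we may take
$X_R=Y_R$.
\end{enumerate}
\end{theorem}

Since $\PP^1$ is rigid, (1) contains Van den Bergh's theorem. The hypotheses cannot be
dropped (see \S\ref{secsharp}). In characteristic zero, (1) holds for all rank two vector
bundles on $X$ if and only if $X$ satisfies \eqref{star}. In characteristic two, (2) fails
for a ruled surface over an elliptic curve.

Our method also applies to other fibers. Deformations of algebras are defined in
\S\ref{secalg}. They include a deformation of the base category in each degree.

\begin{theorem}\label{mainC}
Let $X$ be a noetherian $k$-scheme.
\begin{enumerate}
\item Let $f:Z\to X$ be flat and projective with $Rf_*\Oscr_Z=\Oscr_X$, and let $\Lscr$ be
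a sufficiently high power of an $f$-ample line bundle. Then $\qgr$ gives a bijection from
the deformations of the algebra $(f_*\Lscr^{n-m})_{0\le m\le n}$ to those of $\coh(Z)$.
\item Let $\Vscr$ be a vector bundle of rank $r+1\ge2$ on $X$. Then the deformations of
$\coh(\PP(\Vscr))$ are in bijection with those of the truncated algebra
$(S^{n-m}\Vscr)_{0\le m\le n\le r}$. All of them are non-commutative $\PP^r$-bundles in
the sense of Definition \ref{defreg}.
\end{enumerate}
\end{theorem}

The proof in \cite{VdB} lifts exceptional line bundles, and these do not exist on a ruled
surface of positive genus. We lift pullbacks of \emph{injective} sheaves instead. This
shows that each of the subcategories $f^*\coh(X)\otimes\Lscr^{-n}$ deforms along with
$\coh(Z)$. The deformed algebra is then read off from the inclusions of the deformed
subcategories and their adjoints. To pass from infinitesimal deformations to $R$ itself we
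prove a relative existence theorem, which requires neither ample sequences nor
$\Ext$-finiteness. Like \cite{VdB}, we only treat complete local parameter rings.

\medskip

After \cite{VdB}, the closest earlier work is that of De Deken and Lowen \cite{DL}, which
builds on \cite{BP,LV1}. They compare the infinitesimal deformations of a category, of an
ordinary $\ZZ$-algebra presenting it, and of a finite truncation of that algebra. They assume
a generating sequence of objects with vanishing $\Ext^1$ and $\Ext^2$. Theorems
\ref{thmproj} and \ref{thmtrunc} below are relative versions of their results, with
subcategories in the place of objects. A commutative antecedent is Kodaira's stability
theorem for fiber structures \cite{Kod}.

Mori, Okawa and Ueda \cite{MOU} study moduli of non-commutative Hirzebruch surfaces. They
also observe that in characteristic zero $\PP(\Vscr)$ has only commutative deformations if
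$\Vscr$ is a stable bundle on a curve of genus at least two. Both \cite{MOU} and Rains
\cite{Rains} describe the derived category of $\PP(\Escr)$ by gluing those of the bases
along $\Escr$, which suggests the form of Theorem \ref{mainA}. The two involutions which we
use to prove Theorem \ref{mainB}(2) are central to Rains' treatment of bundles over curves.

\section{Notations and conventions}
We write $\mm$ for the maximal ideal of $R$ and put $R_s=R/\mm^{s+1}$. Schemes are
noetherian and separated. For an $R$-scheme $X_R$ we put $X_s=X_R\otimes_RR_s$. References
to \cite{VdB} follow the numbering of the arXiv version.

Categories and functors are $R$-linear. An abelian category $\Dscr$ is \emph{noetherian} if
it is essentially small and its objects are noetherian. Then $\Ind\Dscr$ is a locally
noetherian Grothendieck category, and $\Dscr$ is its subcategory of noetherian objects. We
compute $\Ext$-groups and derived functors in $\Ind\Dscr$, and we extend exact functors to
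$\Ind$-categories without changing their names. By Baer's criterion $I\in\Ind\Dscr$ is
injective if $\Ext^1(N,I)=0$ for all $N\in\Dscr$.

\section{Deformations of abelian categories}
\subsection{Generalities}\label{secgen}
Let $\Dscr$ be a noetherian category. Let $\Dscr_k$ and $\Dscr_t$ be the full subcategories
of objects killed by $\mm$ and by some power of $\mm$. We call $\Dscr$ \emph{discrete} if
$\Dscr=\Dscr_t$. In that case every object is a finite iterated extension of objects of
$\Dscr_k$. We refer to induction along such extensions as \emph{d\'evissage}.

The completion $\widehat\Dscr$ is the category of adic systems, that is, inverse systems
$(M_s)_s$ with $\mm^{s+1}M_s=0$ and $M_s/\mm^sM_s\cong M_{s-1}$. It is a noetherian abelian
subcategory of $\Pro(\Dscr_t)$. The functor
\[
\Phi:\Dscr\to\widehat\Dscr,\qquad M\mapsto(M/\mm^{s+1}M)_s
\]
is exact and identifies $\Dscr_t$ with $(\widehat\Dscr)_t$. One calls $\Dscr$
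\emph{complete} if $\Phi$ is an equivalence. The category $\widehat\Dscr$ is complete, and in
a complete category Nakayama's lemma holds: $M=\mm M$ implies $M=0$. For these facts see
\cite[\S2.2]{VdBdef}.

For $M\in\Ind\Dscr$ and $N\in\fmod(R)$ we have objects $M\otimes_RN$ and $\Hom_R(N,M)$, and
we put $M[\mm^s]=\Hom_R(R/\mm^s,M)$. The object $M$ is \emph{coflat} if $\Hom_R(-,M)$ is
exact. If $\Dscr$ is discrete then $M=\bigcup_sM[\mm^s]$, so by the Artin--Rees lemma it
suffices to test this on modules of finite length. The category $\Dscr$ is \emph{flat} if the
functors $\Ext^i_R(N,-)$, $i>0$, are effaceable. Equivalently, the injectives of $\Ind\Dscr$
are coflat \cite[\S3]{LV1}.

\begin{definitions}
A \emph{deformation} of a $k$-linear noetherian category $\Cscr$ is a complete noetherian
category $\Dscr$, with $\Dscr_t$ flat, together with an equivalence $\Dscr_k\cong\Cscr$. A
\emph{discrete deformation} is defined in the same way with ``complete'' replaced by
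``discrete''. An equivalence of deformations is an equivalence which extends the identity of
$\Cscr$.
\end{definitions}

By \cite[Prop.\ 2.4.2]{VdBdef} this is the notion of deformation used in \cite{VdB}. The
second part of the next lemma is a formal variant of a lifting result of Lowen \cite{Low1}.

\begin{lemmas}\label{lift}
Let $\Dscr$ be a discrete deformation of $\Cscr$.
\begin{enumerate}
\item If $M\in\Ind\Dscr$ is coflat and $N\in\Ind\Cscr$ then
$\Ext^i_\Dscr(N,M)=\Ext^i_\Cscr(N,M[\mm])$.
\item If $J\in\Ind\Cscr$ and $\Ext^2_\Cscr(J,J)=0$, then there is a coflat
$\tilde J\in\Ind\Dscr$ with $\tilde J[\mm]\cong J$.
\end{enumerate}
\end{lemmas}
\begin{proof}
The functor $(-)[\mm]$ is right adjoint to the inclusion of $\Ind\Cscr$, so it preserves
injectives. An injective resolution of a coflat object consists of coflat objects, so it
stays exact under $(-)[\mm]$. This gives (1).

For (2) let $(I^\bullet,d)$ be an injective resolution of $J$ in $\Ind\Cscr$. Let
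$\tilde I^p$ be the injective hull of $I^p$ in $\Ind\Dscr$, so that $\tilde I^p[\mm]=I^p$.
Consider the graded algebra $H$ with $H^q=\prod_p\Hom(\tilde I^p,\tilde I^{p+q})$. The functor
\[
N\longmapsto\prod_p\Hom(\Hom_R(N,\tilde I^p),\tilde I^{p+q})
\]
is exact on $\fmod(R)$, so it equals $N\mapsto N\otimes_RH^q$. Hence $H^q$ is flat. Taking
$N=R_s$ we see that $H^q$ is $\mm$-adically complete and that $H/\mm H=\End^\bullet(I^\bullet)$.

Lift $d$ to $\tilde d\in H^1$ and suppose $\tilde d^2\in\mm^sH$ with $s\ge1$. The class of
$\tilde d^2$ in $\mm^s/\mm^{s+1}\otimes_k\End^2(I^\bullet)$ commutes with $d$. Since
$\Ext^2_\Cscr(J,J)=0$ it equals the class of $\tilde dh+h\tilde d$ for some $h\in\mm^sH^1$, and
then $(\tilde d-h)^2\in\mm^{s+1}H$. Passing to the limit we may assume $\tilde d^2=0$.

Put $\tilde J=\ker(\tilde I^0\to\tilde I^1)$. If $N$ has finite length then
$\Hom_R(N,\tilde I^\bullet)$ is an iterated extension of copies of $I^\bullet$. So its only
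cohomology is $\Hom_R(N,\tilde J)$, in degree zero. Therefore $\Hom_R(-,\tilde J)$ is exact.
\end{proof}

\subsection{Bimodules}
A \emph{bimodule} will be an exact functor $F$ between noetherian categories. We write
$N\otimes F$ for $F(N)$ and $F\otimes G$ for $G\circ F$. The restriction of $F$ to the
objects killed by $\mm$ is denoted by $F_k$. If $F$ has a right adjoint which is again a
bimodule, we call it the \emph{dual} of $F$ and denote it by $F^*$.

A bimodule commutes with $-\otimes_RR_s$ and extends to an exact functor on pro-objects. Hence
$\Dscr\mapsto\Dscr_t$ and completion are mutually inverse on complete and discrete
categories, on bimodules between them, and on natural transformations. They respect
composition, adjunctions and exact sequences of bimodules. We will use this to move freely
between deformations and discrete deformations.

\begin{lemmas}\label{complex}
Let $F^\bullet$ be a bounded complex of bimodules between two discrete (or two complete)
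categories. If $F_k^\bullet$ has cohomology only in degree $i$, then so does $F^\bullet$, and
$H^i(F^\bullet)$ is a bimodule. If $F^\bullet_k$ is acyclic then so is $F^\bullet$. In
particular a map of bimodules is an isomorphism if it is one over $k$.
\end{lemmas}
\begin{proof}
A short exact sequence of objects gives a long exact sequence for the functors
$H^j(F^\bullet)$. Now use d\'evissage.
\end{proof}

\begin{lemmas}\label{adjoint}
Let $F:\Dscr'\to\Dscr$ be a bimodule between discrete deformations. Let $G$ and $G_k$ be the
right adjoints of $F$ and $F_k$ on $\Ind$-categories.
\begin{enumerate}
\item $R^iG(N)=R^iG_k(N)$ for all $N\in\Ind\Dscr_k$ and all $i$.
\item If $F_k$ has a dual then so does $F$, and $(F^*)_k=(F_k)^*$.
\item If $F_k$ is an equivalence then so is $F$.
\end{enumerate}
\end{lemmas}
\begin{proof}
Since $G$ is $R$-linear it restricts to $G_k$. So for (1) we must show that an injective $J$
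of $\Ind\Dscr_k$ is $G$-acyclic. Let $I$ be its injective hull in $\Ind\Dscr$ and let
$L_\bullet$ be a resolution of $k$ by finite free $R$-modules. Then $\Hom_R(L_\bullet,I)$ is an
injective resolution of $J$, whence $R^iG(J)=\Ext^i_R(k,GI)$. This vanishes for $i>0$, since
$GI$ is injective and $\Dscr'$ is flat.

In (2) the functor $G_k$ is exact and preserves noetherian objects. By (1) and d\'evissage
$R^1G$ vanishes on $\Dscr$ and $G(\Dscr)\subset\Dscr'$, which proves (2). For (3) apply Lemma
\ref{complex} to the unit and the counit.
\end{proof}

\subsection{Quotient categories and subcategories}
The \emph{extension closure} of a full subcategory consists of the finite iterated extensions
of its objects. The following lemma is well known (see \cite{LV1}).

\begin{lemmas}\label{quotient}
Let $\Dscr$ be a discrete deformation of $\Cscr$ and let $\Sscr\subset\Dscr$ be a Serre
subcategory. Then $\Dscr/\Sscr$ is a discrete deformation of $\Cscr/(\Sscr\cap\Cscr)$.
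\end{lemmas}
\begin{proof}
Let $\pi$ be the quotient functor and $\omega$ its right adjoint on $\Ind$-categories. As
$\Cscr$ is closed under subquotients, $\Cscr/(\Sscr\cap\Cscr)\to\Dscr/\Sscr$ is fully faithful.
If $\pi M$ is killed by $\mm$ then $\pi M=\pi(M/\mm M)$, so the image is $(\Dscr/\Sscr)_k$. If
$I\in\Ind(\Dscr/\Sscr)$ is injective then $\omega I$ is injective and hence coflat. So
$I=\pi\omega I$ is coflat.
\end{proof}

Call a bimodule $u:\Bscr\to\Cscr$ a \emph{homological embedding} if it induces isomorphisms
$\Ext^i_\Bscr(M,N)\cong\Ext^i_\Cscr(uM,uN)$ for all $i\ge0$ and all $M,N\in\Ind\Bscr$. The next
result replaces the lifting of exceptional objects.

\begin{propositions}\label{sub}
Let $u:\Bscr\to\Cscr$ be a homological embedding over $k$ and let $\Dscr$ be a discrete
deformation of $\Cscr$. Then the extension closure $\tB$ of $u(\Bscr)$ in $\Dscr$ is closed
under kernels and cokernels, and it is a discrete deformation of $\Bscr$.

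If $\Bscr'$ is any discrete deformation of $\Bscr$, then a bimodule $\Bscr'\to\Dscr$ extending
$u$ is an equivalence onto $\tB$.
\end{propositions}
\begin{proof}
We view $\Bscr$ as a full subcategory of $\Cscr$, closed under kernels, cokernels and
extensions. Let $\phi:N\to M$ be a map in $\tB$.

Assume first $N\in\Bscr$. We show that $\ker\phi\in\Bscr$ and $\coker\phi\in\tB$ by induction
on the length of a filtration of $M$ with factors in $\Bscr$. Take a shorter $M'\subset M$ with
$M/M'\in\Bscr$ and put $N'=\phi^{-1}(M')\in\Bscr$. Then $\ker\phi=\ker(N'\to M')$, and
$\coker\phi$ is an extension of $\coker(N\to M/M')$ by $\coker(N'\to M')$.

For general $N$ take $N'\subset N$ in $\Bscr$ with $N/N'$ shorter, and let
$\psi:N/N'\to M/\phi(N')$ be the induced map. Then $\coker\phi=\coker\psi$, and $\ker\phi$ is an
extension of $\ker\psi$ by $\ker(\phi|_{N'})$. By induction both lie in $\tB$. Thus $\tB$ is a
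discrete noetherian category, and clearly $\tB_k=\Bscr$.

The category $\Ind\tB$ consists of those $M\in\Ind\Dscr$ in which every noetherian subobject
is contained in a subobject lying in $\tB$. We claim that it is closed under extensions. Let
$M'\subset M$ with $M',M/M'\in\Ind\tB$, and let $N\subset M$ be noetherian. After enlarging $N$
we may assume that its image $N''$ in $M/M'$ lies in $\tB$. Choose $N'\subset M'$ in $\tB$
containing $N\cap M'$. Then $N+N'$ is an extension of $N''$ by $N'$, which proves the claim.

Now let $I$ be injective in $\Ind\tB$. Then $J=I[\mm]$ is injective in $\Ind\Bscr$, so
$\Ext^2_\Cscr(J,J)=0$. Let $\tilde J\in\Ind\Dscr$ be as in Lemma \ref{lift}(2). Each
$\tilde J[\mm^s]$ is an iterated extension of copies of $J$, so $\tilde J\in\Ind\tB$. For
$N\in\Bscr$ we have
\[
\Ext^1_\Dscr(N,\tilde J)=\Ext^1_\Cscr(N,J)=\Ext^1_\Bscr(N,J)=0.
\]
By d\'evissage and Baer's criterion $\tilde J$ is injective in $\Ind\tB$. Both $I$ and
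$\tilde J$ are essential extensions of $J$, so $I\cong\tilde J$ is coflat. Hence $\tB$ is flat.

Finally, a bimodule $\Bscr'\to\Dscr$ extending $u$ lands in $\tB$ by d\'evissage, and Lemma
\ref{adjoint}(3) applies.
\end{proof}

\section{Deformations of relative Proj}
\subsection{Generalities}\label{secalg}
An \emph{algebra} $\Ascr$ on a sequence of noetherian categories $(\Bscr_n)_{n\ge0}$ consists of
bimodules $\Ascr_{mn}:\Bscr_m\to\Bscr_n$ for $m\le n$, with $\Ascr_{nn}=\id$, and associative
unital multiplications $\Ascr_{mn}\otimes\Ascr_{np}\to\Ascr_{mp}$. We put $\Ascr_{mn}=0$ for
$m>n$. We also allow algebras indexed by $\{0,\dots,q\}$, such as the truncation
$\Ascr_{[0,q]}$. Negative indices have no effect on $\qgr$, and we omit them throughout.

A \emph{deformation} of a $k$-linear algebra $\Ascr$ is an algebra $\tA$ on deformations
$\tB_n$ of the $\Bscr_n$, together with an isomorphism $\tA_k\cong\Ascr$. An equivalence between
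two deformations consists of equivalences between the deformations of the $\Bscr_n$ and an
isomorphism of algebras over them which extends the identity of $\Ascr$. Discrete deformations
are defined similarly, and $\tA\mapsto\tA_t$ identifies the two notions.

The category $\Gr(\Ascr)$ consists of sequences $M_n\in\Ind\Bscr_n$ with associative unital
actions $M_m\otimes\Ascr_{mn}\to M_n$. The functor $M\mapsto M_m$ has the exact left adjoint
$N\mapsto N\otimes e_m\Ascr=(N\otimes\Ascr_{mn})_n$. We call $\Ascr$ \emph{noetherian} if
$N\otimes e_m\Ascr$ is noetherian for all $m$ and all $N\in\Bscr_m$. In that case
$\gr(\Ascr)$ is the category of noetherian modules, $\qgr(\Ascr)$ is its quotient by the right
bounded modules, and $\QGr(\Ascr)=\Ind\qgr(\Ascr)$. We write $\pi:\Gr(\Ascr)\to\QGr(\Ascr)$ for
the quotient functor, $\omega$ for its right adjoint, and $\tau M$ for the sum of the right
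bounded submodules of $M$.

If $M$ is noetherian then $\tau M\cap M_{\ge n}=0$ for $n\gg0$. Hence the class of modules with
$M=\tau M$ is closed under essential extensions. As in \cite[\S7]{AZ} this yields an exact
sequence and isomorphisms
\begin{equation}\label{tauomega}
\begin{gathered}
0\to\tau M\to M\to\omega\pi M\to R^1\tau M\to0,\\
R^i\omega(\pi M)\cong R^{i+1}\tau M\qquad(i>0).
\end{gathered}
\end{equation}

Put $f_n^*=\pi(-\otimes e_n\Ascr)$. Its right adjoint is $f_{n*}=\omega(-)_n$. The unit of
$(\pi,\omega)$ gives maps
\begin{equation}\label{can}
\Ascr_{mn}\to f_{n*}f_m^*\qquad(m\le n).
\end{equation}
The counit $f_n^*f_{n*}\Mscr\to\Mscr$ is adjoint to the action map
$(\omega\Mscr)_n\otimes e_n\Ascr\to\omega\Mscr$. So $\Ascr$ acts on $\omega\Mscr$ through
\eqref{can} followed by the counit. In particular \eqref{can} is multiplicative for the product
$f_{p*}f_n^*f_{n*}f_m^*\to f_{p*}f_m^*$.

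\begin{definitions}
A noetherian $k$-linear algebra $\Ascr$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $R^i\tau(N\otimes e_m\Ascr)_n=0$ for all $i$, all $n\ge m$ and all $N\in\Ind\Bscr_m$;
\item[(A2)] $R^i\tau=0$ for $i\gg0$.
\end{itemize}
\end{definitions}

By \eqref{tauomega}, condition (A1) says that \eqref{can} is an isomorphism and that
$R^if_{n*}\circ f_m^*=0$ for $i>0$ and $n\ge m$. Taking $n=m$ we find that $f_m^*$ is a
homological embedding.

\begin{examples}\label{exfib}
Let $f$ and $\Lscr$ be as in Theorem \ref{mainC}(1). Thus $\bigoplus_nf_*\Lscr^n$ is generated
in degree one and $R^if_*\Lscr^n=0$ for $i>0$, $n\ge0$. The sheaves $f_*\Lscr^n$ are locally
free, so $\Ascr_{mn}=-\otimes f_*\Lscr^{n-m}$ defines a noetherian algebra on copies of
$\coh(X)$. By Serre's theorem $\qgr(\Ascr)=\coh(Z)$, with $f_m^*=f^*(-)\otimes\Lscr^{-m}$ and
$f_{n*}=f_*(-\otimes\Lscr^n)$. The projection formula gives (A1), and (A2) holds because the
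fibers of $f$ have bounded dimension.
\end{examples}

\begin{theorems}\label{thmproj}
Let $\Ascr$ be admissible. Then every deformation $\tA$ of $\Ascr$ is noetherian, and
$\tA\mapsto\qgr(\tA)$ is a bijection between the equivalence classes of deformations of $\Ascr$
and those of $\qgr(\Ascr)$.
\end{theorems}

The rest of this section contains the proof.

\subsection{The discrete case}\label{secdisc}
We first prove the theorem for discrete deformations.

\begin{step}\label{step1}
If $\tA$ is a discrete deformation of $\Ascr$, then $\gr(\tA)$ and $\qgr(\tA)$ are discrete
deformations of $\gr(\Ascr)$ and $\qgr(\Ascr)$.

Indeed $N\otimes e_m\tA$ is noetherian by d\'evissage on $N$, and $\gr(\tA)_k=\gr(\Ascr)$. If
$I\in\Gr(\tA)$ is injective then so is each $I_n$, because $(-)_n$ has an exact left adjoint.
So $I$ is coflat. The assertion about $\qgr$ follows from Lemma \ref{quotient}.
\end{step}

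\begin{step}
A discrete deformation $\Dscr$ of $\qgr(\Ascr)$ gives rise to a discrete deformation
$\Ascr(\Dscr)$ of $\Ascr$.

Let $\tB_n$ be the extension closure of $f_n^*\Bscr_n$ in $\Dscr$. By Proposition \ref{sub} it
is a discrete deformation of $\Bscr_n$. Let $g_n^*:\tB_n\to\Dscr$ be the inclusion and let
$g_{n*}$ be its right adjoint on $\Ind$-categories. Since $g_n^*$ preserves noetherian objects,
$g_{n*}$ commutes with filtered colimits. For $N\in\Bscr_m$ and $n\ge m$, Lemma \ref{adjoint}(1)
and (A1) give
\[
g_{n*}g_m^*N=N\otimes\Ascr_{mn},\qquad R^1g_{n*}(g_m^*N)=0.
\]
By d\'evissage $\Ascr(\Dscr)_{mn}=g_{n*}g_m^*$ is a bimodule $\tB_m\to\tB_n$. For $m=n$ the unit
identifies it with the identity. The counits define an associative multiplication, and
\eqref{can} identifies $\Ascr(\Dscr)_k$ with $\Ascr$. The construction involves no choices, so it
respects equivalences.
\end{step}

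\begin{step}
We have $\qgr(\Ascr(\Dscr))\cong\Dscr$ as deformations.

Write $\tA=\Ascr(\Dscr)$ and define $\Gamma:\Ind\Dscr\to\Gr(\tA)$ by
$\Gamma(\Mscr)_n=g_{n*}\Mscr$, with the action given by the counits. This functor has the left
adjoint
\[
T(M)=\coker\Bigl(\bigoplus_{m\le n}g_n^*g_{n*}g_m^*M_m\longrightarrow\bigoplus_ng_n^*M_n\Bigr),
\]
where the map is the difference of the action and the counit. On objects killed by $\mm$ the
functor $\Gamma$ is $\omega$, and therefore $T$ is $\pi$.

Let $I\in\Ind\Dscr$ be injective. Each $g_{n*}I$ is injective, so $\Gamma I$ is coflat. Moreover
$(\Gamma I)[\mm]=\omega(I[\mm])$ is injective in $\Gr(\Ascr)$. By Step \ref{step1} and Lemma
\ref{lift}(1) we get $\Ext^1_{\gr(\tA)}(N,\Gamma I)=0$ for $N\in\gr(\Ascr)$, and hence for all
$N\in\gr(\tA)$. So $\Gamma$ preserves injectives, which means that $T$ is exact.

By d\'evissage $T$ preserves noetherian objects and kills the right bounded ones. It therefore
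induces a bimodule $\qgr(\tA)\to\Dscr$ extending the identity of $\qgr(\Ascr)$. This is an
equivalence by Lemma \ref{adjoint}(3).
\end{step}

\begin{step}
For a discrete deformation $\tA$ of $\Ascr$ we have $\Ascr(\qgr(\tA))\cong\tA$.

The bimodule $\pi(-\otimes e_n\tA):\tB_n\to\qgr(\tA)$ extends $f_n^*$. By Proposition \ref{sub}
it is an equivalence onto the extension closure of $f_n^*\Bscr_n$. Under these equivalences the
maps \eqref{can} for $\tA$ form a map of algebras $\tA\to\Ascr(\qgr(\tA))$ extending the identity
of $\Ascr$. It is an isomorphism by Lemma \ref{complex}.
\end{step}

\subsection{An existence theorem}
Theorem \ref{thmproj} now follows from the next proposition, whose proof is modeled on that of
Grothendieck's existence theorem \cite[\S5]{EGA}.

\begin{propositions}\label{existence}
Let $\tA$ be a deformation of an admissible algebra $\Ascr$. Then $\tA$ is noetherian,
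$\qgr(\tA)_t=\qgr(\tA_t)$, and $\qgr(\tA)$ is complete.
\end{propositions}

Fix generators $x_1,\dots,x_d$ of $\mm$ and put $P=k[t_1,\dots,t_d]$. A \emph{graded
$P$-object} is a direct sum $G=\bigoplus_{s\ge0}G^s$ with commuting maps $t_i:G^s\to G^{s+1}$. An
example is $\gr_\mm M=\bigoplus_s\mm^sM/\mm^{s+1}M$, where $t_i$ acts by $x_i$. If $L$ is a
noetherian object then $L\otimes_kP$ is a noetherian graded $P$-object
\cite[Lemma 2.2.2]{VdBdef}.

\begin{lemmas}\label{uniform}
Let $G$ be a noetherian graded $P$-object in $\Gr(\Ascr)$. Then there is an $n_0$ such that
$G^s_n\cong(\omega\pi G^s)_n$ and $R^1\omega(\pi G^s)_n=0$ for all $s$ and all $n\ge n_0$.
\end{lemmas}
\begin{proof}
Write $G$ as a quotient of a finite sum of shifts of objects $(N\otimes_kP)\otimes e_m\Ascr$ with
$N\in\Bscr_m$. The kernel $G'$ is again noetherian. By (A1), once $n$ is at least as large as
all the $m$ that occur, we have $R^i\tau(G)_n\cong R^{i+1}\tau(G')_n$ for all $i$. Repeating this
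finitely many times and using (A2), we find $n_0$ with $R^i\tau(G)_n=0$ for all $i$ and all
$n\ge n_0$. The same vanishing holds for the summands $G^s$. Now apply \eqref{tauomega}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Let $M=N\otimes e_m\tA$ with $N\in\tB_m$. Then $\gr_\mm M$ is a quotient of
$(M/\mm M)\otimes_kP$, so it is noetherian. A submodule $L\subset M$ determines a subobject of
$\gr_\mm M$ through the filtration $L\cap\mm^sM$. If $L\subset L'$ determine the same subobject
then $L'\subset L+\mm^sM$ for all $s$. The map $L'_n\to M_n/L_n$ then vanishes modulo every power
of $\mm$, so it is zero since $\tB_n$ is complete. Thus $L=L'$, and it follows that $\tA$ is
noetherian. We have $\gr(\tA)_t=\gr(\tA_t)$, and $\qgr(\tA)_t=\qgr(\tA_t)$ follows as in Lemma
\ref{quotient}.

It remains to show that the exact functor $\Phi$ on $\qgr(\tA)$ is an equivalence. Below $\omega$
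refers to $\tA_t$. By Lemma \ref{adjoint}(1) its derived functors on objects killed by $\mm$ may be
computed over $\Ascr$.

\emph{$\Phi$ is faithful.} If $\Phi(\pi M)=0$ then $M/\mm M$ is right bounded. By Nakayama's lemma
so is $M$.

\emph{$\Phi$ is full.} Let $M,M'\in\gr(\tA)$ and take $n_0$ as in Lemma \ref{uniform} for
$\gr_\mm M'$. By induction on $s$ the map $M'/\mm^sM'\to\omega\pi(M'/\mm^sM')$ is an isomorphism in
degrees $\ge n_0$. Hence a map $\Phi(\pi M)\to\Phi(\pi M')$ comes by adjunction from compatible
maps $(M/\mm^sM)_{\ge n_0}\to(M'/\mm^sM')_{\ge n_0}$. As the $\tB_n$ are complete, these come from
a module map $M_{\ge n_0}\to M'_{\ge n_0}$.

\emph{$\Phi$ is essentially surjective.} Let $(\Mscr_s)_s$ be an adic system and put
$\Gscr^s=\mm^s\Mscr_s=\ker(\Mscr_s\to\Mscr_{s-1})$. Then $\bigoplus_s\Gscr^s$ is a graded $P$-object
in $\QGr(\Ascr)$ generated by $\Gscr^0=\Mscr_0$. Choose a noetherian $G^0\subset\omega\Gscr^0$ with
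$\pi G^0=\Gscr^0$, and let $G\subset\bigoplus_s\omega\Gscr^s$ be the $P$-subobject which it
generates. Then $G$ is noetherian and $\pi G^s=\Gscr^s$. Take $n_0$ as in Lemma \ref{uniform} and
put $M^{(s)}=(\omega\Mscr_s)_{\ge n_0}$. We obtain $M^{(0)}=G^0_{\ge n_0}$ and exact sequences
\[
0\to G^s_{\ge n_0}\to M^{(s)}\to M^{(s-1)}\to0.
\]
A monomial of degree $s$ in the $x_i$ acts on $M^{(s)}$ as the surjection onto $M^{(0)}$ followed
by the same monomial in the $t_i$. Hence $\mm^sM^{(s)}=G^s_{\ge n_0}$, so $(M^{(s)})_s$ is an adic
system in $\gr(\tA_t)$.

By completeness of the $\tB_n$ there is an $\tA$-module $M$ with $M_n\in\tB_n$ and
$M/\mm^{s+1}M=M^{(s)}$. The module $M/\mm M$ is generated in finitely many degrees, and by
Nakayama's lemma so is $M$. Thus $M\in\gr(\tA)$ and $\Phi(\pi M)=(\Mscr_s)_s$.
\end{proof}

In view of Example \ref{exfib} we have also proved Theorem \ref{mainC}(1).

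\section{Non-commutative projective bundles}
\subsection{Regular algebras}
Let $\Ascr$ be an algebra. Define functors $K_{pj}:\Bscr_p\to\Bscr_j$ by $K_{pp}=\id$,
$K_{p,p+1}=\Ascr_{p,p+1}$ and
\[
K_{p,j+1}=\ker(K_{pj}\otimes\Ascr_{j,j+1}\to K_{p,j-1}\otimes\Ascr_{j-1,j+1}).
\]
The map is the inclusion $K_{pj}\subset K_{p,j-1}\otimes\Ascr_{j-1,j}$ followed by multiplication.
Assume that the $K_{pj}$ are bimodules with duals. For $N\in\Ind\Bscr_p$ the same maps define the
Koszul complex
\begin{equation}\label{koszul}
\cdots\to N\otimes K_{p,p+2}\otimes e_{p+2}\Ascr\to N\otimes K_{p,p+1}\otimes e_{p+1}\Ascr
\to N\otimes e_p\Ascr.
\end{equation}
Applying $\Hom_\Ascr(-,M)$ to it gives, by Yoneda's lemma, $\Hom(N,C_p(M))$ for a complex
\[
C_p(M):\qquad M_p\to M_{p+1}\otimes K^*_{p,p+1}\to M_{p+2}\otimes K^*_{p,p+2}\to\cdots
\]
in $\Ind\Bscr_p$ starting in degree zero. The functor $M\mapsto C_p(M)$ is exact.

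The following is a relative form of the regular Koszul $\ZZ$-algebras of \cite{BP}.

\begin{definitions}\label{defreg}
Let $r\ge1$. A noetherian algebra $\Ascr$ is \emph{regular of dimension $r+1$} if the following
conditions hold for all $p$.
\begin{itemize}
\item[(K1)] All $\Ascr_{pj}$ and $K_{pj}$ are bimodules with duals, $K_{p,p+r+1}$ is an
equivalence, and $K_{pj}=0$ for $j>p+r+1$.
\item[(K2)] The complex \eqref{koszul} is a resolution of $N$, viewed as a module concentrated in
degree $p$.
\item[(K3)] $C_p(N\otimes e_m\Ascr)$ is acyclic for $m\le p+r$ and $N\in\Ind\Bscr_m$.
\end{itemize}
In that case we call $\qgr(\Ascr)$ a \emph{non-commutative $\PP^r$-bundle}.
\end{definitions}

\begin{examples}\label{exsym}
Let $\Vscr$ be a vector bundle of rank $r+1$ on a noetherian $k$-scheme, and let
$\Ascr_{mn}=-\otimes S^{n-m}\Vscr$. Then $K_{pj}=-\otimes\bigwedge^{j-p}\Vscr$ and \eqref{koszul}
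is the usual Koszul complex. The complex in (K3) is $N\otimes(\det\Vscr)^{-1}$ tensored with the
part of degree $p+r+1-m>0$ of the Koszul complex. So $\Ascr$ is regular. If $r=1$, the isomorphism
$\Vscr^*\cong\Vscr\otimes(\det\Vscr)^{-1}$ shows that $\bS(\Vscr)$ is a twist of $\Ascr$ by line
bundles. Hence it is regular too.
\end{examples}

\begin{examples}\label{exnc}
Let $X,Y,\Escr$ be as at the start of the introduction and put $\Ascr=\bS(\Escr)$. We use the
following results of \cite[\S4.1, Thm.\ 7.1.2, \S7.3]{VdB}. Locally free sheaf-bimodules have
locally free duals. The algebra $\Ascr$ is noetherian, $\Ascr_{mn}$ is locally free of rank
$n-m+1$, and for $n>p$ the sequence
\[
0\to\Ascr_{p+2,n}\to\Escr^{*p}\otimes\Ascr_{p+1,n}\to\Ascr_{pn}\to0
\]
is exact. This gives (K1) and (K2) with $r=1$ and $K_{p,p+2}=\id$. The complex in (K3) is obtained
by tensoring $N$ with
\begin{equation}\label{rightkoszul}
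0\to\Ascr_{mp}\to\Ascr_{m,p+1}\otimes\Escr^{*(p+1)}\to\Ascr_{m,p+2}\to0\qquad(m\le p+1).
\end{equation}
This sequence is right exact by the definition of $\bS(\Escr)$, and it is exact on the left by
counting ranks. So $\bS(\Escr)$ is regular of dimension two.
\end{examples}

For $\bS(\Escr)$ the next result is essentially contained in \cite{Mori,Nym1}.

\begin{propositions}\label{regadm}
A regular $k$-linear algebra is admissible.
\end{propositions}
\begin{proof}
By (K2) the algebra is generated by the $\Ascr_{n,n+1}$. For $j\ge n$ put
\[
\tau_{nj}(M)=\ker(M_n\to M_j\otimes\Ascr_{nj}^*),\qquad\sigma_j(M)=\tau_{j,j+1}(M).
\]
Then $\tau(M)_n=\bigcup_j\tau_{nj}(M)$ and $\tau_{nn}=0$. Furthermore
\[
\Hom(N,\tau_{nj}M)=\Hom_\Ascr\bigl((N\otimes e_n\Ascr)/(N\otimes e_n\Ascr)_{\ge j},M\bigr).
\]
Let $I$ be an injective module. Then the sequences
\begin{gather*}
0\to\tau_{nj}(I)\to\tau_{n,j+1}(I)\to\sigma_j(I)\otimes\Ascr_{nj}^*\to0,\\
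0\to\sigma_j(I)\to C_j(I)^0\to\cdots\to C_j(I)^{r+1}\to0
\end{gather*}
are exact, because they are exact after applying $\Hom(N,-)$ for any $N$. For the second one this
is (K2).

Let $M\to I^\bullet$ be an injective resolution. The second sequence and the exactness of $C_j$
show that $\sigma_j(I^\bullet)$ is quasi-isomorphic to $C_j(M)$. So it has no cohomology in degrees
$>r+1$. By the first sequence the same holds for each $\tau_{nj}(I^\bullet)$, and hence for
$\tau(I^\bullet)_n$. This is (A2). If $M=N\otimes e_m\Ascr$ and $n\ge m$, then $C_j(M)$ is acyclic
for all $j\ge n$ by (K3), and the same argument gives (A1).
\end{proof}

\subsection{Deformations are determined by a truncation}

\begin{theorems}\label{thmtrunc}
Let $\Ascr$ be a $k$-linear algebra which is regular of dimension $r+1$. Then all deformations of
$\Ascr$ are regular of dimension $r+1$, and truncation is a bijection between the equivalence
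classes of deformations of $\Ascr$ and those of $\Ascr_{[0,r]}$.
\end{theorems}
\begin{proof}
Let $\tA$ be a deformation of $\Ascr$ or of some $\Ascr_{[0,q]}$, and let $\tilde K_{pj}$ be the
associated functors. Suppose that $\tilde K_{pj}$ is a bimodule extending $K_{pj}$ for $p\le j<n$.
By (K2) the complex of bimodules
\[
\tilde K_{p,n-1}\otimes\tA_{n-1,n}\to\cdots\to\tilde K_{p,p+1}\otimes\tA_{p+1,n}\to\tA_{pn}
\]
has, over $k$, cohomology only in its leftmost position. By Lemma \ref{complex} the same is true
over $R$, and that cohomology, which is $\tilde K_{pn}$, is a bimodule extending $K_{pn}$. By
induction we obtain (K2) for $\tA$. Conditions (K1) and (K3) now follow from Lemmas \ref{adjoint}
and \ref{complex}, whenever all the indices involved are in range. A deformation of $\Ascr$ is
noetherian by Propositions \ref{regadm} and \ref{existence}, so it is regular.

For the second assertion let $q\ge r$ and let $\tA$ be a deformation of $\Ascr_{[0,q]}$. It suffices
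to show that $\tA$ extends to a deformation of $\Ascr_{[0,q+1]}$, uniquely up to an equivalence
which is the identity on $\tA$. Put $p=q-r$ and for $M\in\Gr(\tA)$ put
\[
W(M)=\coker(M_{q-1}\otimes\tilde K^*_{p,q-1}\to M_q\otimes\tilde K^*_{pq}).
\]
Define $\tB_{q+1}=\tB_p$, regarded as a deformation of $\Bscr_{q+1}$ through the equivalence
$K_{p,q+1}$. For $m\le q$ define
\[
N\otimes\tA_{m,q+1}=W(N\otimes e_m\tA).
\]
Over $k$ the complex $C_p(N\otimes e_m\tA)$ is the acyclic complex of (K3) with its last term
$N\otimes\Ascr_{m,q+1}\otimes K^*_{p,q+1}$ removed. By Lemma \ref{complex}, $\tA_{m,q+1}$ is
therefore a bimodule extending $\Ascr_{m,q+1}$. Applying $W$ to the module maps
$N\otimes\tA_{mn}\otimes e_n\tA\to N\otimes e_m\tA$ defines multiplications
$\tA_{mn}\otimes\tA_{n,q+1}\to\tA_{m,q+1}$. They are associative since $W$ is a functor. They extend
those of $\Ascr$ since the map $W(M)\to M_{q+1}\otimes K^*_{p,q+1}$ is natural in the
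$\Ascr$-module $M$. This proves existence.

Let $\Ascr'$ be another extension, with base categories $\Bscr'_n$ and functors $K'_{pj}$. Then
$K'_{p,q+1}:\tB_p\to\Bscr'_{q+1}$ is an equivalence. The last differential of
$C_p(N\otimes e_m\Ascr')$ gives maps
\[
\tA_{m,q+1}\to\Ascr'_{m,q+1}\otimes(K'_{p,q+1})^*.
\]
By naturality they are compatible with multiplication. Over $k$ they are the identifications used
above, so they are isomorphisms by Lemma \ref{complex}. This proves uniqueness.
\end{proof}

Theorem \ref{mainC}(2) follows from Example \ref{exsym}, Proposition \ref{regadm} and Theorems
\ref{thmproj} and \ref{thmtrunc}.

\begin{proof}[Proof of Theorem \ref{mainA}]
By Examples \ref{exsym} and \ref{exnc} the algebra $\Ascr=\bS(\Escr)$ is regular of dimension two.
A deformation of $\Ascr_{[0,1]}$ is the same as a deformation $(\Xscr,\Yscr,\tE)$ of $(X,Y,\Escr)$.
By Theorems \ref{thmproj} and \ref{thmtrunc} it only remains to check that $\tA=\bS(\tE)$ is a
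deformation of $\Ascr$.

By Lemma \ref{adjoint}(2) the iterated duals $\tE^{*n}$, $n\ge0$, exist and extend the
$\Escr^{*n}$. So $\tA$ is defined, and for $p\ge m$ we have
\[
\tA_{m,p+2}=\coker(\tA_{mp}\to\tA_{m,p+1}\otimes\tE^{*(p+1)}).
\]
Over $k$ this map is injective by \eqref{rightkoszul}. Lemma \ref{complex} and induction on $p$
show that $\tA_{m,p+2}$ is a bimodule extending $\Ascr_{m,p+2}$.
\end{proof}

\section{Commutative base schemes}
If $X_R$ is a flat projective $R$-scheme with closed fiber $X$, then $\coh(X_R)$ is a deformation of
$\coh(X)$. It is complete by Grothendieck's existence theorem \cite[5.1.4]{EGA}, and the flatness
condition holds because the $X_s$ are flat over $R_s$ \cite{LV1}.

\subsection{Recovering the schemes}
Infinitesimal deformations of $\Qch(X)$ are described in general in \cite{Low2}. We give a direct
proof of the consequence that we need.

\begin{propositions}\label{base}
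Let $X$ be smooth and projective and assume \eqref{star}. Then every deformation of $\coh(X)$ is
equivalent to $\coh(X_R)$ for a smooth projective $R$-scheme $X_R$ lifting $X$.
\end{propositions}
\begin{proof}
Let $\Dscr$ be a discrete deformation and let $\Dscr_s$ consist of the objects killed by
$\mm^{s+1}$. Since $H^2(X,\Oscr_X)=0$, Lemma \ref{lift} gives a coflat $\tilde J$ with
$\tilde J[\mm]=\Oscr_X$. Let $(-)^\vee$ denote Matlis duality and put
$O_s=\Hom_R(R_s^\vee,\tilde J)\in\Dscr_s$. The functor $N\mapsto\Hom_R(N^\vee,\tilde J)$ is exact on
$\fmod(R_s)$, so it equals $O_s\otimes_{R_s}-$. Thus $O_s$ is flat over $R_s$,
$O_s\otimes_RR_{s-1}=O_{s-1}$ and $O_0=\Oscr_X$.

For an affine open $U\subset X$ let $\Dscr_U$ be the quotient of $\Dscr$ by the extension closure of
the sheaves supported outside $U$. By Lemma \ref{quotient} it is a discrete deformation of
$\coh(U)$. For $M\in\Dscr_s$ put $M(U)=\Hom_{\Dscr_U}(O_s,M)$. This does not change when $s$ is
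increased, and for $s=0$ it is the usual module of sections.

We claim that $M\mapsto M(U)$ is exact. By d\'evissage it suffices to split every extension
$0\to N\to M\to O_s\to0$ in $\Dscr_U$ with $\mm N=0$ and $\mm^{s+1}M=0$. By flatness of $O_s$ the
sequence $0\to N\to M/\mm M\to\Oscr_U\to0$ is exact. It splits since $U$ is affine, and this gives a
retraction $M\to N$.

Hence $O_s(U)=\End_{\Dscr_U}(O_s)$ is a flat $R_s$-algebra which reduces to $O_{s-1}(U)$. Suppose
that the rings $O_{s-1}(U)$ are commutative. Then the commutator of $O_s(U)$ induces an alternating
biderivation of $\Oscr_X(U)$ with values in $\Oscr_X(U)\otimes_k\mm^s/\mm^{s+1}$. These biderivations
are compatible with restriction, so they define an element of
$H^0(X,\bigwedge^2T_X)\otimes_k\mm^s/\mm^{s+1}=0$. By induction all $O_s(U)$ are commutative.

For affine opens $V\subset U$ the map $\Spec O_s(V)\to\Spec O_s(U)$ of flat $R_s$-schemes is an open
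immersion, since it is one over $k$. So these spectra glue to compatible flat lifts $X_s$ of $X$.
By d\'evissage $M(U)\otimes_{O_s(U)}O_s(V)\cong M(V)$. We thus obtain compatible exact functors
$\Dscr_s\to\coh(X_s)$ extending the identity of $\coh(X)$.

Since $H^2(X,\Oscr_X)=0$, an ample line bundle on $X$ lifts compatibly to all $X_s$. By
\cite[5.4.5]{EGA} the $X_s$ come from a projective $R$-scheme $X_R$, which is flat and hence smooth.
The bimodule $\Dscr\to\coh(X_R)_t$ is an equivalence by Lemma \ref{adjoint}(3).
\end{proof}

\subsection{Recovering the sheaf-bimodule}
We use the Eilenberg--Watts construction, as in \cite[Lemma 4.1.1]{VdB} and \cite{Nym2}.

\begin{lemmas}\label{kernel}
Let $X_R,Y_R$ be flat projective $R$-schemes and let $\Escr$ be a locally free sheaf-bimodule on
their closed fibers. A bimodule $F:\coh(X_R)\to\coh(Y_R)$ extending $-\otimes\Escr$ is isomorphic to
$-\otimes\Escr_R$ for a locally free sheaf-bimodule $\Escr_R$ lifting $\Escr$. This sheaf-bimodule
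depends functorially on $F$.
\end{lemmas}
\begin{proof}
Consider the induced functor $F:\Qch(X_s)\to\Qch(Y_s)$. If $u:U\to X_s$ is the inclusion of an
affine open, then $Fu_*$ is exact and commutes with direct sums. So
\[
Fu_*(M)=M(U)\otimes_{\Oscr(U)}F(u_*\Oscr_U).
\]
With its $\Oscr(U)$-action, $F(u_*\Oscr_U)$ defines a quasi-coherent sheaf on $U\times_RY_s$ which
is flat over $U$. The formula shows that these sheaves are compatible with restriction to smaller
affine opens, so they glue to a sheaf $\Escr_s$ on $X_s\times_RY_s$. Applying $F$ to the \v Cech
resolution for a finite affine cover gives $F\cong-\otimes\Escr_s$.

We have $\Escr_s\otimes_RR_{s-1}=\Escr_{s-1}$ and $\Escr_0=\Escr$. Hence $\Escr_s$ is coherent, with
the same support as $\Escr$. Its two direct images are $R_s$-flat with locally free reductions, so
they are locally free.

By Grothendieck's existence theorem the $\Escr_s$ come from a coherent sheaf $\Escr_R$. Its support
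is proper, and it is finite over both factors by semicontinuity of the fiber dimension. Its direct
images are locally free by the local criterion for flatness. Finally $F$ and $-\otimes\Escr_R$ agree
on $\coh(X_R)_t$, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(1)]
Existence follows from Theorem \ref{mainA}, Proposition \ref{base} and Lemma \ref{kernel}. The lemma
also applies to the $\tE^{*n}$ and the $\bS(\tE)_{mn}$. So $\bS(\tE)$ is the algebra of functors
defined by the sheaf-$\ZZ$-algebra $\bS(\Escr_R)$ of \cite{VdB}.

For uniqueness, Theorem \ref{mainA} reduces us to describing the equivalences of deformations
$\coh(X_R)\to\coh(X'_R)$. By Lemma \ref{kernel} such an equivalence is given by a sheaf-bimodule
which lifts the structure sheaf of the diagonal and is locally free of rank one on both sides. Its
scheme-theoretic support therefore maps isomorphically to both factors. So it is a line bundle,
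trivial over $k$, on the graph of an isomorphism $X_R\to X'_R$ lifting the identity.
\end{proof}

\subsection{Comparison of the two base schemes}
\begin{proof}[Proof of Theorem \ref{mainB}(2)]
Let $(X_R,Y_R,\Escr_R)$ be a lift of $(X,X,\Vscr)$. By \cite[5.4.1]{EGA} it suffices to construct
compatible isomorphisms $X_s\cong Y_s$ which reduce to the identity of $X$.

Since $\Escr_s$ is supported on the diagonal, we may view it as a sheaf on the topological space of
$X$. It carries commuting actions of $A=\Oscr_{X_s}$ and $B=\Oscr_{Y_s}$, and it is locally free of
rank two over each. Let $C$ be the commutative sheaf of rings of endomorphisms of $\Escr_s$
generated by $A$ and $B$. Define $R_s$-linear maps $C\to C$ by
\[
\iota_A(c)=\tr_A(c)-c,\qquad\iota_B(c)=\tr_B(c)-c.
\]
Taking the adjugate is an anti-involution on $2\times2$ matrices, so $\iota_A$ and $\iota_B$ are ring
automorphisms of $C$ with square the identity. As $2$ is invertible, their fixed rings are $A$ and
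$B$. We will show that they are conjugate.

Put $\theta=\iota_B\iota_A$. The ring $C$ acts on $\Escr_s/\mm\Escr_s=\Vscr$ through $\Oscr_X$. Let
$\mathfrak n$ be the kernel of $C\to\Oscr_X$. Both involutions induce the identity on
$C/\mathfrak n$, so $(\theta-1)C\subset\mathfrak n$. For $c\in\mathfrak n$ both traces lie in
$\mm C$, so both involutions send $c$ to $-c$ modulo $\mm C$. Hence
$(\theta-1)\mathfrak n\subset\mm C$, and we conclude that $(\theta-1)^{2s+2}=0$.

If $\ch k=0$ put $g=\exp(\frac12\log\theta)$. If $\ch k=p>2$ then $p$ is nilpotent in $R_s$, so
$\theta^{p^a}=1$ for large $a$, and we put $g=\theta^{(p^a+1)/2}$. In both cases $g$ is an
$R_s$-algebra automorphism of $C$ with $g^2=\theta$. From $\iota_A\theta\iota_A=\theta^{-1}$ we get
$\iota_Ag\iota_A=g^{-1}$, and therefore
\[
g\iota_Ag^{-1}=g^2\iota_A=\iota_B.
\]
So $g$ maps $A$ isomorphically onto $B$. The construction is compatible with reduction from $R_s$
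to $R_{s-1}$, and for $s=0$ it gives the identity.
\end{proof}

\subsection{Necessity of the hypotheses}\label{secsharp}
\begin{propositions}
Assume $\ch k=0$ and let $X$ be a smooth projective variety which does not satisfy \eqref{star}.
Then $X\times\PP^1$ has a deformation over $R=k[\epsilon]/(\epsilon^2)$ which is not equivalent to the
deformation $\PP(\Escr_R)$ for any lift $(X_R,Y_R,\Escr_R)$ of $(X,X,\Oscr_X^2)$.
\end{propositions}
\begin{proof}
The first order deformations of $\Qch(X)$ are classified by
\[
H^2(X,\Oscr_X)\oplus H^1(X,T_X)\oplus H^0(X,\textstyle\bigwedge^2T_X),
\]
and those which come from schemes correspond to the middle summand \cite{DLL,LV2,Toda}. They are in
bijection with the first order deformations of $\coh(X)$ \cite[\S8]{LV1}. So there is a deformation
$\Xscr$ of $\coh(X)$ which does not come from a lift of $X$. By the injectivity in Theorem
\ref{mainA}, the triple $(\Xscr,\Xscr,\id\oplus\id)$ gives the required deformation.
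\end{proof}

\begin{examples}
Let $k$ be algebraically closed of characteristic two and let $X$ be an elliptic curve. Let $\Vscr$
be a stable bundle of rank two and degree one, so that $\End(\Vscr)=k$. The map
\[
H^1(X,T_X)\to H^1(X,\mathcal{E}\mathit{nd}(\Vscr)\otimes T_X),\qquad\xi\mapsto\id\otimes\xi
\]
is Serre dual to the trace $\End(\Vscr)\to k$, and hence it is zero.

Take $R=k[\epsilon]/(\epsilon^2)$ and $X_R=X\otimes_kR$. Let $Y_R$ be a non-trivial lift of $X$. It is
glued from the trivial lifts of the members $U_i$ of an affine cover, where the local expressions
$b_i$ of a function are related by $b_j=b_i+\epsilon\xi_{ij}(b_i)$. By the above there are derivations
$\phi_i:\Oscr_{U_i}\to\mathcal{E}\mathit{nd}(\Vscr)|_{U_i}$ with $\phi_i-\phi_j=\id\otimes\xi_{ij}$. The
formulas $b_i+\epsilon\phi_i(b_i)$ agree on overlaps and define an $\Oscr_{X_R}$-linear action of
$\Oscr_{Y_R}$ on $\Vscr\otimes_kR$. This gives a locally free sheaf-bimodule $\Escr_R$ on
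$X_R\times_RY_R$ lifting $\Vscr$.

Here $X_R\not\cong Y_R$. By the uniqueness in Theorem \ref{mainB}(1), the deformation $\PP(\Escr_R)$ of
$\PP(\Vscr)$ does not arise from a lift of $(X,X,\Vscr)$ with a single base scheme.
\end{examples}

\end{document}
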